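\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill $\square$}
\newcommand{\hb}{\bar{h}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{{\rm E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\La}{{\rm La}}
\newcommand{\nchn}{\binom{n}{\lfloor \frac{n}{2}\rfloor}}

\begin{document}
\title{Forbidden Blow-ups and Typical Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\La(n,P)$ be the maximum size of a family in $2^{[n]}$ with no
weak copy of the poset $P$. It was long conjectured that a union of
middle levels is always asymptotically optimal, but this is now known
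to be false. We show that for every poset with a least and a greatest
element, the conjecture holds for its $t$-fold blow-up for almost all
$t$. For all large $t$ the density of the blow-up is given, up to an
error tending to zero, by a Lubell function bound. It follows that every
such poset with at least three elements also has infinitely many
blow-ups for which the conjecture fails, and that the bound of Griggs,
Li and Lu for the diamond $\D_k$ is asymptotically sharp. We also find
the density of almost every poset on $N$ elements to within
$O(N^{-1/3})$. For almost all $N$ it is exactly
$\lceil\log_2N\rceil+1$.
\end{abstract}

\section{Introduction}

The forbidden subposet problem asks for the largest family of subsets
of $[n]=\{1,\ldots,n\}$ in which a given poset does not occur. For many
years the expected answer was, asymptotically, as many middle levels as
one can take. Counterexamples have been known since 2024, and they leave
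two basic questions. How often is the old answer right? What replaces it
when it is wrong?

We answer both questions for large blow-ups of any poset with a least
and a greatest element, and for almost all posets. Our starting point is
the main theorem of Griggs, Li and Lu~\cite{GLL}, on the diamond with $k$
middle elements. It gives the exact answer for most $k$, and a fractional
upper bound for the rest. We extend the first phenomenon to all these
posets, and we show that the fractional bounds are asymptotically the
truth. Our results concern large posets. They do not determine the
density of the four-element diamond.

Section 2 reviews earlier work and states the results. Section 3 develops
the two main tools: one turns a random family in a fixed Boolean lattice
into large families in all bigger ones, and the other shows that the
Lubell function is maximized in a small lattice. Section 4 has the
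shorter proofs, and Section 5 proves the asymptotic theorem for general
blow-ups. We end with open problems.

\section{Background and Main Results}

All posets are finite, and logarithms have base 2. A family $\F$ in the
Boolean lattice $\B_n=(2^{[n]},\subseteq)$ {\em contains} $P$ if there is
an order-preserving injection from $P$ to $\F$. Otherwise it is {\em
$P$-free}, and $\La(n,P)$ is the largest size of such a family. We write
$\pi^-(P)$ and $\pi^+(P)$ for the lower and upper limits of
$\La(n,P)/\nchn$, and $\pi(P)$ when these agree. A statement about
$\pi^\pm$ applies to both. The {\em height} $h(P)$ is the largest size of
a chain in $P$.

Let $\B(n,k)$ be a union of $k$ middle levels of $\B_n$, and let
$\Sigma(n,k)$ be its size. Let $e(P)$ be the largest $k$ for which
$\B(n,k)$ is always $P$-free. Bukh~\cite{Buk} and Griggs and
Lu~\cite{GriLu} conjectured that
\begin{equation}\label{conj}
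\pi(P)=e(P),
\end{equation}
a formula that~\cite{GLL} credits to Saks and Winkler. It holds for chains
by Erd\H os's theorem~\cite{Erd}, and Bukh proved it for all tree posets.

Ellis, Ivan and Leader~\cite{EIL} disproved (\ref{conj}) for $P=\B_d$,
$d\ge4$, by labelling the ground set with vectors over a finite field.
With a construction of the same kind, Tompkins~\cite{Tom} proved
$\pi^-(\B_2)>2.1479$. Ai, Liu and Song~\cite{ALS} review these
developments and study $P$-free families confined to $h(P)$ levels.

Upper bounds often come from the {\em Lubell function}
\[
\hb(\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1},
\]
the expected number of members of $\F$ on a random full chain. Let
$\lambda(P)$ be its supremum over all $n$ and all $P$-free
$\F\subseteq2^{[n]}$. Then
\[
e(P)\le\pi^-(P)\le\pi^+(P)\le\lambda(P).
\]
Posets with $\lambda(P)=e(P)$ were studied by Griggs and Li~\cite{GriLi}.

For a poset $R$, form $S_r(R)$ by adding an antichain of size $r$ below
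all of $R$ and another above it. Put $S(R)=S_1(R)$. When $R$ is an
antichain of size $k$, these are the posets $\K_{r,k,r}$ and the diamond
$\D_k$. For $k\ge2$ define
\begin{equation}\label{phi}
\begin{gathered}
m=\lceil\log(k+2)\rceil,\qquad b=\binom{m}{\lfloor m/2\rfloor},\\
j=\max\{0,\,k+1+b-2^m\},\qquad \varphi(k)=m+\frac jb .
\end{gathered}
\end{equation}
Note that $0\le j<b$.

\begin{theorem}~\cite[Theorem 2.5 and its proof]{GLL}\label{gll}
We have $e(\D_k)=m$ and $\lambda(\D_k)\le\varphi(k)$. In particular,
(\ref{conj}) holds for $\D_k$ when $j=0$.
\end{theorem}

Patk\'os~\cite{Pat} extended the resulting density bounds to complete
three-level posets. For general $P$ of height $h$, Gr\'osz, Methuku and
Tompkins~\cite{GMT} proved $\pi^+(P)=O(h\log(|P|/h+2))$, which is the
right order for complete multilevel posets with equal parts.

The {\em blow-up} $Q[t]$ replaces each $p\in Q$ by an antichain of size
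$t$, the {\em class} of $p$. The whole class of $p$ lies below that of
$p'$ when $p<p'$. In the next two theorems $Q$ is any fixed nonempty
poset, and
\[
P=S(Q),\qquad P_t=S(Q[t]).
\]
Thus $P$ is an arbitrary poset with a least element, a greatest element
and at least one more. We obtain $P[t]$ by blowing up all of $P$, and
$P_t$ by blowing up all but its two ends. If $Q$ is a point, then
$P_t=\D_t$. (For blow-ups of a chain of size one or two, (\ref{conj}) is
already known~\cite{DebKat}.)

\begin{theorem}\label{most}
For all but $O(T/\sqrt{\log T})$ of the integers $t\le T$, the following
hold.

(1) For every $n\ge e(P_t)$ we have $\La(n,P_t)=\Sigma(n,e(P_t))$, and
only the families $\B(n,e(P_t))$ are extremal.

(2) $\pi(P[t])=e(P[t])=e(P_t)+2$.
\end{theorem}

Our main result covers the exceptional values of $t$ as well.

\begin{theorem}\label{all}
As $t\to\infty$,
\[
\pi^\pm(P_t)=\lambda(P_t)-o(1),\qquad
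\pi^\pm(P[t])=\lambda(P_t)+2-o(1),
\]
and $\lambda(P_t)-\lambda(P_{t-1})\to0$. For large $t$, the value
$\lambda(P_t)$ is attained in a lattice $\B_M$ with $M=h(Q)\log t+O(1)$.
\end{theorem}

So the densities tend to infinity by steps that tend to zero, and their
fractional parts are dense in $[0,1]$. In particular, {\em every} $Q$
gives infinitely many counterexamples to (\ref{conj}).

The hypothesis on the ends of $P$ cannot be dropped from
Theorem~\ref{most}.

\begin{proposition}\label{ends}
There is a poset $P^*$ with a greatest element such that
$\pi^-(P^*[t])\ge e(P^*[t])+\frac14$ whenever
$2^{m-1}<t\le\frac98\,2^{m-1}$ for an integer $m\ge4$.
\end{proposition}

For diamonds we have an explicit error term.

\begin{theorem}\label{dk}
For all $k\ge2$, in the notation of (\ref{phi}),
\[
\varphi(k)-\frac{6m\sqrt j}{b}\le\pi^\pm(\D_k)\le\varphi(k).
\]
Hence $\pi^\pm(\D_k)=\varphi(k)-O(k^{-1/2}\log^{5/4}k)$, and
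$m<\pi^\pm(\D_k)<m+1$ whenever $j>36m^2$.
\end{theorem}

For each $m$, Theorem~\ref{gll} leaves $b-1$ values of $k$ undecided, and
(\ref{conj}) fails for all but at most $36m^2$ of them. The same function
$\varphi$ governs typical posets. Here ``almost every'' refers to a
proportion of the partial orders on $[N]$ that tends to 1.

\begin{theorem}\label{typical}
Almost every poset $R$ on $N$ elements satisfies
\[
\pi^\pm(R)=\varphi(\lfloor N/2\rfloor)+2+O(N^{-1/3}).
\]
If $N\to\infty$ outside a certain set of density zero, then almost every
$R$ satisfies $\pi(R)=e(R)=\lceil\log N\rceil+1$.
\end{theorem}

On the other hand, along the sequence $N=2(2^m-\lfloor b/2\rfloor)$, almost
every poset has $\pi^\pm=m+\frac52+o(1)$, and so violates (\ref{conj}).

\section{The Lubell Function and Random Families}

We first collect some standard facts. Call a family in $\B_M$ {\em
anchored} if it contains $\emptyset$ and $[M]$. A {\em cube} is an interval
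$[A,B]$ of a Boolean lattice, and its dimension is $|B\setminus A|$.

\begin{lemma}\label{basic}
Let $R$ be a poset.

(1) $e(S(R))$ is the least $M$ for which $\B_M$ contains $S(R)$.

(2) $\lambda(S(R))$ is the supremum of $\hb$ over anchored $S(R)$-free
families.

(3) If $\lambda(R)=e(R)\le n$, then $\La(n,R)=\Sigma(n,e(R))$, and only
the families $\B(n,e(R))$ are extremal.

(4) $\pi^+(S_r(R))\le\pi^+(S(R))+2$ for every $r$.
\end{lemma}
{\bf Proof}: Part (1) holds because a copy of $S(R)$ lies in the cube
between its ends. For (2), use the min-max partition of~\cite{GLL}: group
the full chains by the first and last members $A,B$ of $\F$ that they
meet. The average on a block is the Lubell function of the anchored
family $\F\cap[A,B]$ in $[A,B]$. Part (3) is \cite[Lemma 3.3]{GLL}.

For (4), let $\F$ be $S_r(R)$-free. The members with fewer than $r$ proper
supersets in $\F$ contain no fork $A<B_1,\ldots,B_r$, so there are at most
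$(1+o(1))\nchn$ of them~\cite{DebKat}. The same holds for proper subsets.
The remaining members form an $S(R)$-free family. \qed

\medskip
A family with a large Lubell function need not give large families in
$\B_n$. The next lemma shows that it does if the family is random and
avoids $R$ with overwhelming probability. Labelling by vectors is the
idea of Ellis, Ivan and Leader~\cite{EIL}. We use it to map most of the
middle of $\B_n$ into a fixed subspace lattice, injectively on intervals.

\begin{lemma}\label{transfer}
Let $M\ge4$, let $\alpha_0,\ldots,\alpha_M\in[0,1]$, and put
$\alpha=\sum_i\alpha_i$. Select each $X\subseteq[M]$ independently with
probability $\alpha_{|X|}$. Suppose that the selected family contains the
poset $R$ with probability at most $2^{-16M^2}$. Then, as $n\to\infty$,
there are families $\F,\F^+\subseteq2^{[n]}$ with these properties.

(1) $\F\cap[A,B]$ is $R$-free for all $A,B\in\F$, and
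$|\F|\ge(\alpha-2^{-M}-o(1))\nchn$.

(2) $\F^+$ is $S_2(R)$-free, it lies in $M+3$ consecutive levels, and
$|\F^+|\ge(\alpha+2-2^{-M}-o(1))\nchn$.
\end{lemma}
{\bf Proof}: Let $K=\mathbb F_2^{5M}$. For $0\le i\le M$, mark each
subspace of dimension $2M+i$ independently with probability $\alpha_i$. A
{\em frame} is a linearly independent sequence
$u_1,\ldots,u_{2M},w_1,\ldots,w_M$ in $K$. It defines a copy of $\B_M$,
consisting of the subspaces
\[
\langle u_1,\ldots,u_{2M}\rangle\oplus\langle w_x:x\in X\rangle,
\qquad X\subseteq[M].
\]
There are at most $2^{15M^2}$ frames. So, except with probability at most
$2^{-M^2}\le4^{-M}$, the marked subspaces of every frame are $R$-free. Let
$\mu_i$ be the proportion of marked subspaces in dimension $2M+i$. The sum
$\sum\mu_i$ has mean $\alpha$ and is at most $M+1$. We can therefore fix a
marking that is $R$-free on every frame and has
$\sum\mu_i\ge\alpha-(M+1)4^{-M}$.

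Put $r=\lfloor n/2\rfloor$, and give the elements $x\in[n]$ independent
uniform labels $v_x\in\mathbb F_2^r\oplus K$. Write $V(A)$ for the span of
the labels of $A$. Call $A$ {\em good} if its labels are linearly
independent and their projections span $\mathbb F_2^r$. By a union bound
over linear relations and linear functionals, a set of size $r+a$ fails
to be good with probability at most $2^{a-5M}+2^{-a}$. These bounds sum to
at most $8\cdot4^{-M}$ over $2M-1\le a\le3M+1$. For a good set of size
$r+a$, the space $W(A)=V(A)\cap K$ has dimension $a$. Given that $A$ is
good, $W(A)$ is uniform among such subspaces, by symmetry under
${\rm GL}(K)$.

Let $\F$ consist of the good sets $A$ with $r+2M\le|A|\le r+3M$ and $W(A)$
marked. To get $\F^+$, add all good sets of sizes $r+2M-1$ and $r+3M+1$.
Then
\[
\E\,\hb(\F^+)\ge\alpha+2-(M+9)4^{-M}\ge\alpha+2-2^{-M}.
\]
Fix labels attaining this bound. All levels used have size
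$(1-o(1))\nchn$, so both size estimates follow.

Now let $A\subseteq B$ be good sets with sizes in $[r+2M,r+3M]$. Any set
between two good sets is good. For $x\in B\setminus A$, choose $w_x\in K$
with $v_x-w_x\in V(A)$. The $w_x$ are independent modulo $V(A)$, and
\[
W(C)=W(A)\oplus\langle w_x:x\in C\setminus A\rangle
\qquad\mbox{for }C\in[A,B].
\]
A basis of $W(A)$ followed by the $w_x$ extends to a frame. Thus $W$
embeds $\F\cap[A,B]$ in the marked subspaces of that frame, and
$\F\cap[A,B]$ is $R$-free. This proves (1).

Given a copy of $S_2(R)$ in $\F^+$, let $A$ be the union of its two bottom
sets and $B$ the intersection of its two top sets. These are good, their
sizes lie in $[r+2M,r+3M]$, and $\F\cap[A,B]$ contains $R$. This
contradiction proves (2). \qed

\medskip
Whenever we discuss $P_t$, we assume that $t$ is large, allow implied
constants to depend on $Q$, and write
\[
q=|Q|,\qquad h=h(Q),\qquad m=\lceil\log t\rceil,\qquad \kappa=qt+2.
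\]
In a copy of $Q[t]$, each class {\em spans} the cube from its intersection
to its union, which has dimension at least $m$. If $p<p'$, the top of the
cube of $p$ is contained in the bottom of the cube of $p'$. Hence
$e(P_t)\ge hm$.

The next lemma uses the chain partition method of~\cite{GLL}. As
in~\cite{Pat}, the sets that define the blocks need not belong to the
family.

\begin{lemma}\label{short}
If $\G\subseteq2^{[M]}$ is anchored and $P_t$-free, and $\hb(\G)\ge hm$,
then $hm-1\le M\le hm+O(1)$.
\end{lemma}
{\bf Proof}: The lower bound follows from $\hb(\G)\le M+1$. Call a cube
{\em rich} if it has at least $\kappa$ members of $\G$, and {\em poor}
otherwise. There are no sets $C_0\subset\cdots\subset C_h$ with every
$[C_{i-1},C_i]$ rich. Otherwise we could embed $P_t$ by putting the class
of $p$ in the interior of the $i$th cube, where $i$ is the largest size of
a chain with top $p$.

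Cut each full chain into consecutive segments, working upward and making
each segment as long as possible subject to spanning a poor cube. The
first sets of successive segments span rich cubes, so there are at most
$h$ segments. Group the chains by the first and last sets of all their
segments. Subcubes of poor cubes are poor, so a block consists of all full
chains through its specified sets. The average number of members of $\G$
on these chains is thus the sum of the Lubell functions of $\G$ in at most
$h$ poor cubes.

Put $D=\lceil\log\kappa\rceil+1=m+O(1)$ and
$\mu=D+1-\lfloor\sqrt D/2\rfloor\le D$. A cube of dimension less than $D$
contributes at most $D$. In a cube of dimension $d\ge D$, a family with
Lubell function at least $\mu$ has at least as many sets as the $\mu$
smallest levels of $\B_d$. These are no smaller than the $\mu$ smallest
levels of $\B_D$, which have total size at least
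\[
2^D-\lfloor\sqrt D/2\rfloor\,\frac{2^D}{\sqrt D}\ge2^{D-1}\ge\kappa .
\]
So a poor cube of dimension at least $D$ contributes less than $\mu$. If
$M\ge hD$, every block has such a cube, and
$\hb(\G)\le(h-1)D+\mu<hm$. Hence $M<hD$. \qed

\medskip
The lattice $\B_{e(P_t)-1}$ satisfies the hypothesis of this lemma. It
follows that $e(P_t)=hm+O(1)$, and that $\lambda(P_t)$ is attained by an
anchored family $\G\subseteq2^{[M]}$ with $hm-1\le M\le hm+O(1)$. We call
such a family {\em optimal}. Its deficiency
\[
\eta=M+1-\lambda(P_t)=O(1)
\]
is the sum, over all levels, of the proportion of sets missing from $\G$.

For a permutation $\sigma$ of $[M]$ and a cube $J$, let $\rho(J)$ be the
proportion of $\sigma(J)$ missing from $\G$. If $J$ has dimension $d$, no
level holds more than a fraction
$\beta_d=2^{-d}\binom{d}{\lfloor d/2\rfloor}$ of it. So for uniformly random
$\sigma$,
\begin{equation}\label{holes}
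\E\,\rho(J)\le\eta\beta_d\le\eta/\sqrt d .
\end{equation}

\section{Proofs of Results \ref{most}, \ref{ends}, \ref{dk}, \ref{typical}}

Inequality (\ref{holes}) shows that an embedding with a little room to
spare can be moved into an optimal family.

\medskip
\noindent{\bf Proof of Theorem~\ref{most}}:

Put $t'=t+\lceil Ct/\sqrt m\rceil$ for a large constant $C=C(Q)$. Call $t$
{\em regular} if $e(P_{t-2})=e(P_{t'})$. The nondecreasing integer function
$e(P_s)=h\log s+O(1)$ jumps $O(1)$ times for $2^{m-2}\le s\le2^{m+1}$. So
only $O(2^m/\sqrt m)$ values in $(2^{m-1},2^m]$ are not regular, and only
$O(T/\sqrt{\log T})$ values up to $T$.

Let $t$ be large and regular, put $e=e(P_t)$, and suppose that
$\lambda(P_t)>e$. An optimal family $\G\subseteq2^{[M]}$ then has $M\ge e$,
so $\B_M$ contains a copy of $P_{t'}$. Let $J_p$ be the cube spanned by
the class of $p$. By (\ref{holes}), some $\sigma$ has
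$\sum_p\rho(J_p)\le q\eta/\sqrt m$.

If $|J_p|\le2\kappa$, at most $2\kappa q\eta/\sqrt m\le t'-t$ sets of
$\sigma(J_p)$ are missing from $\G$. We keep $t$ sets of the permuted class
that lie in $\G$. Every other cube $\sigma(J_p)$ has at least $\kappa$
members of $\G$. From each of these in turn we choose $t$ unused members
other than $\emptyset$ and $[M]$. This gives a copy of $P_t$ in $\G$, a
contradiction. So $\lambda(P_t)=e$, and (1) follows from
Lemma~\ref{basic}(3).

Since $P[t]=S_t(Q[t])$, Lemma~\ref{basic}(4) gives $\pi^+(P[t])\le e+2$.
Suppose that $e+2$ consecutive levels contain $P[t]$. Between the union of
the bottom class and the intersection of the top class we find $Q[t]$ in
a cube of dimension at most $e-1$. That cube contains $P_{t-2}$, contrary
to regularity. Hence $e(P[t])\ge e+2$, and (2) follows. \qed

\medskip
\noindent{\bf Proof of Proposition~\ref{ends}}:

Let $P^*$ have elements $a_{ij}$ for $1\le i<j\le8$, together with
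$b_1,\ldots,b_8$ and $c$, where $a_{ij}<b_i,b_j<c$.

Take sets $E\subset C$ with $|C\setminus E|=m-1$, and distinct
$x_1,\ldots,x_8\in E$. Any $s\ge1$ of the cubes $[E\setminus\{x_i\},C]$
cover $(s+1)2^{m-1}\ge st$ sets. By Hall's theorem they can hold the
classes of the $b_i$. For large $n$, put the class of $c$ one level above
$C$, and that of $a_{ij}$ one level below $E\setminus\{x_i,x_j\}$. This
uses $m+4$ levels, so $e(P^*[t])\le m+3$.

Put $r=\lfloor n/2\rfloor$. Since $r$ random vectors in $\mathbb F_2^r$
form a basis with probability more than $1/4$, we can label $[n]$ so that
at least a quarter of the $r$-sets are bases. Let $\F$ consist of these
and all sets of sizes $r+1,\ldots,r+m+3$. It suffices to show that $\F$ is
$P^*[t]$-free.

In a supposed copy, let $U_{ij}$ be the union of the class of $a_{ij}$.
Let $C$ be the intersection of the class of $c$, and write the
intersection of the class of $b_i$ as $C\setminus B_i$, with
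$B_i\subseteq C$. Then
\[
|B_i|\ge m,\qquad B_i\cup B_j\subseteq C\setminus U_{ij},\qquad
|U_{ij}|\ge r+1,\qquad |C|\le r+m+2 .
\]
So $|B_i\cup B_j|\le m+1$. Since $8t>2^{m+1}$, the $B_i$ do not all lie in
one $(m+1)$-set. In particular, each has size $m$. They are distinct
because $2t>2^m$. Distinct $m$-sets whose pairwise unions have size $m+1$
either lie in one $(m+1)$-set or share an $(m-1)$-set. Hence
$B_i=B\cup\{x_i\}$ for some $(m-1)$-set $B$. This forces
$U_{ij}=E\setminus\{x_i,x_j\}$, where $E=C\setminus B$ has size $r+3$.

Each $U_{ij}$ contains an $r$-set of $\F$, so its labels span
$\mathbb F_2^r$. Thus the linear relations among the labels of $E$ form a
space of dimension 3, on which the coefficients of $x_i$ and $x_j$ are
independent functionals. This gives eight distinct nonzero functionals on
$\mathbb F_2^3$, which is impossible. \qed

\medskip
For diamonds we apply Lemma~\ref{transfer} with a single thinned level.

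\medskip
\noindent{\bf Proof of Theorem~\ref{dk}}:

We use the notation of (\ref{phi}). The upper bound is Theorem~\ref{gll}.
Put $\psi(k)=\varphi(k)-6m\sqrt j/b$. Along with
$\pi^-(\D_k)\ge\psi(k)$, we prove the following for later use.

\medskip
\noindent{\bf Claim 1}: There are $\K_{2,k+2,2}$-free families, in at most
$m+3$ consecutive levels, of size at least $(\psi(k)+2-o(1))\nchn$.

\medskip
If $j\le25m^2$, then $\psi(k)\le m$. Since $2^{m-1}<k+2$, the families
$\B(n,m)$ and $\B(n,m+2)$ prove the two assertions.

Otherwise $m\ge4$. Let $M=m$, and let $R$ be an antichain of size $k+2$.
Take $\alpha_{\lfloor m/2\rfloor}=(j-5m\sqrt j)/b$ and all other
$\alpha_i=1$. The random family contains $R$ only if it has at least $k+2$
sets, that is, more than $j$ sets on the thinned level. By Chernoff's
inequality, the probability of this is at most
\[
\exp\left(-\frac{(5m\sqrt j)^2}{2j}\right)<2^{-16m^2}.
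\]
Since $\alpha-2^{-m}\ge\psi(k)$, Lemma~\ref{transfer} gives both
assertions. \qed

\medskip
A typical poset has three levels, with about half of the possible
relations between adjacent levels. We show that a copy using few levels of
$\B_n$ must contain an almost equally large complete three-level poset.

\medskip
\noindent{\bf Proof of Theorem~\ref{typical}}:

We use two known results. By Kleitman and Rothschild~\cite{KleRot}, almost
every poset $R$ on $[N]$ splits into antichains $X,Y,Z$ with
$|X|,|Z|=(\frac14+o(1))N$, such that all relations go from an earlier
part to a later one and all of $X$ is below all of $Z$. By
Bollob\'as~\cite{Bol} (see \cite[Section 7.3]{AloSpe}), the random graph
$G(w,\frac12)$ has a clique of size at least $1.9\log w$, except with
probability at most $\exp(-w^{2-o(1)})$.

For a fixed partition with $|Y|=s$, these posets correspond to the
$2^{s(N-s)}$ choices of relations between $Y$ and $X\cup Z$. There are at
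most $3^N$ partitions and at least $2^{\lfloor N^2/4\rfloor}$ posets. So we
may assume that $|s-N/2|\le2\sqrt N$. We may also assume any property
that fails with probability at most $4^{-N}$ for each fixed partition.

Put $w=\lceil N^{0.6}\rceil$. Given distinct $x_1,\ldots,x_w\in X$ and
distinct $y_1,\ldots,y_w\in Y$, join indices $i<i'$ when $x_i<y_{i'}$. This
graph is distributed as $G(w,\frac12)$, and there are at most $N^{2w}$
choices of the sequences. We may therefore assume that every such graph
has a clique of size at least $1.1\log N$, and likewise for $Z$ and $Y$ in
the dual order.

\medskip
\noindent{\bf Claim 2}: If a family in at most $\log N+4$ consecutive
levels contains $R$, then it contains $\K_{2,s-2w,2}$.

\medskip
Let $f$ be the embedding, and call $(x,y)\in X\times Y$ {\em loose} if
$f(x)\not\subseteq f(y)$. Suppose there are $w$ disjoint loose pairs. A
clique gives $\ell\ge1.1\log N$ of them, say $(x_i,y_i)$ for $i\le\ell$,
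with $x_i<y_{i'}$ whenever $i<i'$. The set $U_i=f(x_1)\cup\cdots\cup f(x_i)$
lies in $f(y_{i+1})$, while $U_{i+1}$ does not. Hence
\[
f(x_1)=U_1\subsetneq U_2\subsetneq\cdots\subsetneq U_{\ell-1}
\subseteq f(y_\ell),
\]
which needs too many levels. So a maximal collection of disjoint loose
pairs has fewer than $w$ pairs. Delete their elements, and do the same
with $Z$ in the dual order. The images of the remaining elements have all
inclusions between the three parts. This proves Claim 2.

\medskip
Put $k=s-2w-2$. By Claim 2, the families of Claim 1 are $R$-free. Also $R$
is contained in $\K_{N,s,N}$, so Lemma~\ref{basic}(4) and
Theorem~\ref{gll} give
\[
\psi(k)+2\le\pi^\pm(R)\le\varphi(s)+2 .
\]
Near $N/2$, consecutive values of $\varphi$ differ by $O(\sqrt{\log N}/N)$.
Both bounds are therefore $\varphi(\lfloor N/2\rfloor)+2+O(N^{-1/3})$.

For $N$ outside a set of density zero, all integers within $N^{2/3}$ of
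$N/2$ have $j=0$ and $m=\lceil\log N\rceil-1$ in (\ref{phi}). Then
$\pi^+(R)\le m+2$. Moreover, $\B(n,m+2)$ is $\K_{2,k+2,2}$-free, and hence
$R$-free. So $\pi(R)=e(R)=m+2$. \qed

\section{Proof of Blow-up Theorem~\ref{all}}

Fix an optimal family $\G\subseteq2^{[M]}$ for $P_t$, and keep the notation
of Section 3. We will replace $\G$ by a random family that has nearly the
same Lubell function and satisfies Lemma~\ref{transfer}. The difficulty is
that $\G$ may be highly structured, and may block different embeddings
for different reasons. We first reduce all embeddings to a short list of
nearly identical arrangements of cubes. We then find a position in which
$\G$ looks uniform on all of them.

Write a cube $[I,U]$ as a word of length $M$, with $1$ on $I$, $*$ on
$U\setminus I$, and $0$ elsewhere. A {\em layout} is a system of cubes
$J_p=[I_p,U_p]$, $p\in Q$, with $U_p\subseteq I_{p'}$ whenever $p<p'$. We
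regard it as an array with rows indexed by $[M]$ and columns $J_p$. The
condition can then be checked row by row: if $p<p'$ and the entry at $p$
is not $0$, the entry at $p'$ must be $1$. For $Z\subseteq Q$, put
$J_Z=\bigcup_{p\in Z}J_p$.

A layout is {\em wide} if all its cubes have dimension at least $m-1$. The
classes of any copy of $Q[t-1]$ span a wide layout.

Let $Q_i$ be the set of elements that occur in position $i$ of a chain of
size $h$ in $Q$. The sets $Q_1,\ldots,Q_h$ are disjoint, and we call their
elements {\em critical}. Since $M\le hm+O(1)$, every wide layout satisfies
\begin{equation}\label{crit}
|I_p|=(i-1)m+O(1),\qquad |U_p|=im+O(1)\qquad\mbox{for }p\in Q_i .
\end{equation}
In particular, $|J_p|=O(t)$ for these $p$. For $1\le i\le h$, let $L_i$ be
the cube with bottom $[(i-1)(m-1)]$ and top $[i(m-1)]$.

\begin{lemma}\label{straight}
There is a collection $\N$ of $(\log m)^{O(1)}$ layouts with the following
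properties.

(1) Let $(J'_p)\in\N$. For $p\in Q_i$, the cube $J'_p$ has size $O(t)$, and
its word differs from that of $L_i$ in $O(\log m)$ places. For noncritical
$p$, its dimension is at least $(1+1/h)m-O(\log m)$.

(2) For every wide layout $(J_p)$ there is $(J'_p)\in\N$ such that
$|J'_Z|=|J_Z|+O(t/m)$ for all $i$ and all $Z\subseteq Q_i$.
\end{lemma}
{\bf Proof}: Give critical elements weight 1 and the others weight $1+1/h$.
A chain with a noncritical element has size at most $h-1$, so every chain
has weight at most $h$. Let $f_p$ be the largest weight of a chain with top
$p$, and let $s_p$ be $f_p$ minus the weight of $p$. Then $f_p\le s_{p'}$
when $p<p'$, and $[s_p,f_p]=[i-1,i]$ for $p\in Q_i$. For $0<y<h$, the {\em
standard row at $y$} has entry $1$, $*$ or $0$ at $p$ according as
$y\le s_p$, $s_p<y\le f_p$ or $y>f_p$. It satisfies the row condition.

Call a multiset of rows {\em balanced}, with parameters $d_1,\ldots,d_h$,
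if it has $d_1+\cdots+d_h$ rows, and each column $p\in Q_i$ has $d_i$ stars
and $d_1+\cdots+d_{i-1}$ ones. Record a multiset by its vector $x$ of $3^q$
multiplicities. We can read the $d_i$ off one fixed chain of size $h$. So
being balanced is a condition $Ax=0$, where $A$ is an integer matrix
depending only on $Q$. By (\ref{crit}), the rows of a wide layout have
$Ax=z$ with $z$ bounded.

By Dickson's lemma, any set of nonnegative integer vectors of fixed length
has finitely many minimal elements. Subtract from $x$ a minimal solution
of $Ax=z$, and then repeatedly subtract minimal nonzero solutions of
$Ax=0$. This splits the rows into a remainder of size $O(1)$ and balanced
{\em groups}, whose kinds come from a finite list depending only on $Q$.

Keep the remainder and $\lceil\log m\rceil$ groups of each kind, or all of
them if there are fewer. Thus $O(\log m)$ rows are kept. The removed rows
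are balanced, with parameters $D_i=m+O(\log m)$. Replace them by the
standard rows at
\[
y=i-1+\frac{u-1/2}{D_i},\qquad 1\le i\le h,\quad 1\le u\le D_i .
\]
List these first, by increasing $y$, and then list the kept rows in
lexicographic order. Call the resulting layout $(J'_p)$, and let $\N$ be
the set of layouts so obtained. Each is determined by $O(1)$ integers with
$O(\log m)$ possible values, which bounds $|\N|$. Critical cubes keep their
dimensions, and the rest of (1) is immediate from the standard rows.

For (2), let $Z\subseteq Q_i$ be nonempty. The size of
$\bigcap_{p\in Z}J_p$ is a product over the rows. A row contributes 2 if its
entries on $Z$ are all stars, 0 if they include both $0$ and $1$, and 1
otherwise. So a balanced group contributes either exactly $2^{d_i}$ or at
most half of that. The new standard rows contribute exactly $2^{D_i}$.

If every removed group contributes its full $2^{d_i}$, the old and new
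intersections have equal size. Otherwise both arrays contain
$\lceil\log m\rceil$ groups that contribute at most half, and both
intersections have size $O(t/m)$. Inclusion-exclusion now gives (2). \qed

\medskip
Put $\beta=\beta_{m-1}=\Theta(m^{-1/2})$ and $\rho_i=\rho(L_i)$.

\begin{lemma}\label{smooth}
There is a permutation $\sigma$ of $[M]$ with
$\sum_i\rho_i\le(1+o(1))\beta\eta$, such that every $(J'_p)\in\N$ has these
properties.

(1) $|\G\cap\sigma(J'_Z)|=(1-\rho_i)|J'_Z|+O(tm^{-2/3})$ for all $i$ and
all $Z\subseteq Q_i$.

(2) $|\G\cap\sigma(J'_p)|\ge\kappa$ for all noncritical $p$.
\end{lemma}
{\bf Proof}: Choose $\sigma$ uniformly. Let $L$ be a cube of dimension
$d\ge m/2$, and obtain $L'$ by changing one star to $0$ or $1$. Given
$\sigma(L)$, the image of the changed coordinate is uniform among the $d$
free coordinates of $\sigma(L)$. Up to sign, $\rho(L')-\rho(L)$ is the
Fourier coefficient at that coordinate of the indicator of
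$\sigma(L)\setminus\G$ on the cube $\sigma(L)$. By Parseval's identity, the
squares of these $d$ coefficients sum to at most $\rho(L)$. Using
(\ref{holes}), we get
\[
\E\,|\rho(L')-\rho(L)|\le\sqrt{\E\,\rho(L)/d}=O(m^{-3/4}).
\]

Let $J$ be a nonempty intersection of cubes $J'_p$, $p\in Q_i$, from one
layout in $\N$. Its word differs from that of $L_i$ in $O(\log m)$ places.
We can pass from $L_i$ to $J$ by $O(\log m)$ of the above steps and their
reverses. By Markov's inequality,
\[
\Pr\left(|\rho(J)-\rho_i|>m^{-2/3}\right)=O(m^{-1/12}\log m).
\]
For noncritical $p$, (\ref{holes}) gives
$\Pr(\rho(J'_p)>\frac12)=O(m^{-1/2})$. There are only $(\log m)^{O(1)}$
events of these two kinds, so with probability $1-o(1)$ none occurs. In
that case (1) follows by inclusion-exclusion, and (2) follows from
$|J'_p|\ge2\kappa$.

Each level of $\B_M$ meets at most one $L_i$, or else meets two of them in
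a single set each. As in (\ref{holes}), this gives
$\E\sum_i\rho_i\le\beta\eta$. Conditioning on an event of probability
$1-o(1)$ increases this expectation by a factor of at most $1+o(1)$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{all}}:

Fix $\sigma$ from Lemma~\ref{smooth}, and put
\[
x_i=\rho_i/\beta+m^{-1/10}=O(1),\qquad 1\le i\le h .
\]
For each $i$, take the $\lceil x_i\rceil$ levels $\ell$ nearest to
$(i-\frac12)m$ and set $\alpha_\ell=1-x_i/\lceil x_i\rceil$ on them. Set
$\alpha_\ell=1$ elsewhere. Then
\begin{equation}\label{mass}
\sum_\ell\alpha_\ell=M+1-\sum_ix_i\ge M+1-\eta-o(1)=\lambda(P_t)-o(1).
\end{equation}
Let $\R$ be the corresponding random family in $\B_M$.

\medskip
\noindent{\bf Claim 3}: Except with probability at most $2^{-16M^2}$, every
wide layout satisfies
\begin{equation}\label{count}
|\R\cap J_Z|\le(1-\beta x_i)|J_Z|+O(t/m)
\qquad\mbox{for all }i\mbox{ and }Z\subseteq Q_i .
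\end{equation}

Let $J$ be an intersection of cubes $J_p$ with $p\in Q_i$. By
(\ref{crit}), the only thinned levels it can meet are those near
$(i-\frac12)m$. Suppose that $|J|\ge t/m$. Then $J$ has dimension
$m+O(\log m)$, and these levels are within $O(\log m)$ of its middle. Each
of them holds a fraction $\beta(1+O(m^{-1}\log^2m))$ of $J$. Thus
\[
\E\,|\R\cap J|=(1-\beta x_i)|J|+O(t/m),
\]
and this is trivially true when $|J|<t/m$. By inclusion-exclusion it also
holds for $J_Z$.

Since $|J_Z|=O(t)$, Hoeffding's inequality bounds the probability of a
further deviation of $t/m$ by $\exp(-\Omega(t/m^2))$. There are at most
$3^{qM}2^q$ choices of the layout and $Z$. As $t>2^{m-1}$ and $M=O(m)$,
Claim 3 follows.

\medskip
\noindent{\bf Claim 4}: If (\ref{count}) holds for every wide layout, then
$\R$ is $Q[t-1]$-free.

\medskip
Otherwise, let $(J_p)$ be the layout spanned by a copy of $Q[t-1]$. For
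nonempty $Z\subseteq Q_i$ we have $|J_Z|\ge|\R\cap J_Z|\ge|Z|(t-1)$. Since
$\beta x_i=\rho_i+\Theta(m^{-3/5})$, inequality (\ref{count}) yields
\[
(1-\rho_i)|J_Z|\ge|Z|t+\Omega(tm^{-3/5}).
\]
Take $(J'_p)\in\N$ from Lemma~\ref{straight}(2). The errors there and in
Lemma~\ref{smooth}(1) are $o(tm^{-3/5})$, so
\[
|\G\cap\sigma(J'_Z)|\ge|Z|t+\Omega(tm^{-3/5}).
\]
Only $O(te^{-\Omega(m)})$ of these sets have size farther than $m/3$ from
$(i-\frac12)m$, and we discard them. By Hall's theorem, we can choose
disjoint classes of $t$ remaining sets from $\G\cap\sigma(J'_p)$ for the
elements $p\in Q_i$. The size restriction keeps the choices for different
$i$ disjoint, and it excludes $\emptyset$ and $[M]$.

By Lemma~\ref{smooth}(2), the noncritical classes can now be chosen
greedily in their cubes, again avoiding $\emptyset$ and $[M]$. Since
$(\sigma(J'_p))$ is a layout and $\G$ is anchored, we have found $P_t$ in
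$\G$. This contradiction proves Claim 4.

\medskip
We may therefore apply Lemma~\ref{transfer} with $R=Q[t-1]$. By
(\ref{mass}), its first part gives
\[
\lambda(P_t)-o(1)\le\pi^-(P_{t-1})\le\pi^\pm(P_t)\le\lambda(P_t).
\]
The value $\lambda(P_{t-1})$ also lies between $\pi^-(P_{t-1})$ and
$\lambda(P_t)$, so $\lambda(P_t)-\lambda(P_{t-1})\to0$. Since $P[t]$
contains $S_2(Q[t-1])$, the second part and Lemma~\ref{basic}(4) give
\[
\lambda(P_t)+2-o(1)\le\pi^\pm(P[t])\le\lambda(P_t)+2 .
\]
The last assertion of the theorem was proved after Lemma~\ref{short}. \qed

\section{Further Research}

Proposition~\ref{ends} shows that blow-ups behave differently when there
are several minimal elements. The unions of the bottom classes can be
forced into a configuration that a family of positive density avoids. It
would be interesting to find the analogue of Theorem~\ref{all} for such
posets. The example suggests that it will involve Tur\'an problems for
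daisies, as in~\cite{EIL}.

For diamonds, Theorem~\ref{dk} does not decide (\ref{conj}) when
$1\le j\le36m^2$. The smallest case is $\D_2$, where (\ref{conj})
fails~\cite{Tom} but the density is unknown. Does (\ref{conj}) hold for
$j=1$ when $m$ is large?

Finally, our densities have dense fractional parts only because they tend
to infinity. We do not know whether the values $\pi^\pm(P)$ are dense in
any bounded interval, and we do not know the exact value of any one of
them that is not an integer.

\end{document}
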